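\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Type}{\mathtt{Type}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\PI}{\mathbf{\Pi}}
\newcommand{\SI}{\mathbf{\Sigma}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\atm}[1]{\ulcorner #1\urcorner}
\newcommand{\dn}{{\downarrow}}

\title{A proof-irrelevant model of CIC with untyped $\beta\eta$-conversion and guarded recursion}
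\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lee and Werner gave a set-theoretic, proof-irrelevant model of the Calculus of Constructions with cumulative universes, under two restrictions: equality is judgmental, and induction is predicative. We remove both. Our calculus has untyped $\beta\eta$-conversion and inductive propositions with singleton elimination. Recursion is by case analysis and fixpoints, and the guard condition need only hold up to conversion. As in their model, propositions are truth values, universes are inaccessible ranks, and products contain all functions. The proof recovers the set denoted by a well-typed term from its value in a model of the untyped $\lambda$-calculus. It uses neither normalization nor subject reduction.
\end{abstract}

\section{Introduction}

\subsection*{Informal motivation}
The simplest explanation of a dependent type theory reads types as sets and propositions as truth values. Such a model proves consistency, and it also shows that excluded middle, choice and extensionality may be assumed. Its soundness is delicate, because the interpretation validates $\beta$ only when the argument lies in the domain of the function, whereas conversion relates arbitrary terms. Miquel and Werner \cite{MW} overcame this for the Calculus of Constructions (CC) by separating proofs from other terms in the syntax. That method excludes the inclusion of $\Prop$ in $\Type_0$.

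Lee and Werner \cite{LW} admit this inclusion. Their main theorem is the soundness of a set-theoretic model for CC with cumulative universes, inductive families, case analysis and fixpoints. Three gaps separate it from the Calculus of Inductive Constructions (CIC) that underlies Coq, now Rocq.

\begin{itemize}
\item \emph{Conversion.} Their equality is a typed judgment, while the proof assistant compares terms without their types and uses $\eta$. The two presentations agree for pure type systems with $\beta$ alone \cite{Adams,SH}. With $\eta$, injectivity of products for judgmental equality has recently been proved without normalization, but the authors of \cite{Inv} describe the relation to an untyped presentation as unclear.

\item \emph{Propositions.} No inductive type may be declared in $\Prop$. This excludes the usual equality and accessibility predicates.

\item \emph{Recursion.} Their interpretation of a fixpoint locates the recursive calls by reducing its body. Timany and Sozeau \cite{TS} point out that this seems to presuppose normalization, and they use eliminators for that reason.
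\end{itemize}

Later models address parts of this list. The model of \cite{TS} has $\eta$ and cumulative inductive types, with judgmental equality and no inductive propositions. Carneiro's model of Lean \cite{Lean} has inductive propositions, with judgmental equality, eliminators and no cumulativity. Barras \cite{Barras} treats recursion by size annotations in types. In another direction, Miquel \cite{Miquel} interprets untyped terms of CC with universes in large coherence spaces, but without inductive families or guarded fixpoints.

\subsection*{Overview of the work}
We close the three gaps together. In Zermelo--Fraenkel set theory with choice and infinitely many inaccessible cardinals $\kappa_i$, we define by recursion on terms an interpretation with $\sem{\Prop}=\{0,1\}$, $\sem{\Type_i}=V_{\kappa_i}$ and full function spaces. Theorem \ref{sound} states that it is sound for a calculus with
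\begin{itemize}
\item untyped $\beta\eta\iota$-conversion and unrestricted unfolding of fixpoints;
\item cumulativity, including $\Prop\preceq\Type_0$;
\item mutual inductive families in every sort, with singleton elimination;
\item fixpoints whose bodies are convertible to guarded ones, where the guard may carry size information through inner fixpoints and dependent case analysis.
\end{itemize}
This calculus is not strongly normalizing. We know of no earlier set-theoretic model for it, or for its fragment with the ordinary guard condition.

We do not translate untyped conversion into judgmental equality. We give each term a second value, in a model $D$ of the untyped $\lambda$-calculus, where conversion holds without any hypothesis. For every set $X$ we say which elements of $D$ \emph{realize} which elements of $X$, in such a way that a realizer determines the element. We then show that the untyped value of a well-typed term realizes its set value. Convertible terms of the same type therefore denote the same set. Since the types in a derivation are read in $D$, they need not be well typed themselves. This is what allows us to interpret the body of a fixpoint while the function is still only partly defined.

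The representation of set-theoretic objects by pairwise incompatible approximations of untyped programs goes back to Howe \cite{Howe} and Miquel \cite{Miquel}, and we take the notion of $\kappa$-continuity from Berline and Grue \cite{BG}. What we add is a canonical choice of realizers for arbitrary sets, which ties the untyped model to the ordinary one, and the treatment of inductive types and recursion.

Section \ref{calculus} presents the calculus and Section \ref{sets} its interpretation. Section \ref{untyped} constructs $D$ and the realizers. Section \ref{soundness} proves soundness and consistency, and Section \ref{conclusion} lists what is not covered.

\section{Formal presentation of CIC with untyped conversion}\label{calculus}

\subsection{Syntax}
The \emph{sorts} $s$ are ordered by $\Prop<\Type_0<\Type_1<\cdots$. A \emph{telescope} is a list $\Delta=x_1:A_1,\dots,x_n:A_n$, and $\Pi\Delta.B$ is the iterated product.

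A \emph{signature} is a finite list of \emph{blocks}. A block declares finitely many families $I$ and their constructors. A family has a sort $s_I$ and a closed telescope $\Delta_I=\Theta_I,\Upsilon_I$ of parameters and indices. A constructor $c$ of $I$ has a telescope $\Lambda_c$ of arguments over $\Theta_I$ and a list $\vec w_c$ of index terms. Either all families of a block have sort $\Prop$, and they are \emph{propositional}, or none has, and they are \emph{data} families. Further conditions are imposed in Definition \ref{signature}.

\begin{defi}[Terms]
\[
\begin{array}{rcl}
M,N,A,B,Q,h,t&::=&x\mid s\mid \Pi x:A.B\mid\lambda x:A.M\mid M\,N\mid I(\vec M)\mid c(\vec P;\vec N)\\
&&\mid\ \case_I(M,\ \vec z\,z.Q,\ (\vec x.h_c)_c)\mid\fix_i\,F,\\[.5ex]
F&::=&(f_j/k_j:A_j:=t_j)_{j\le n}.
\end{array}
\]
In a case analysis, the \emph{motive} $Q$ binds the indices $\vec z$ and the analysed object $z$, and there is a branch $h_c$ for each constructor of $I$. In $F$, the variables $\vec f$ are bound in $\vec t$, and $k_j\ge1$ is the position of the decreasing argument.
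\end{defi}

Families and constructors are fully applied; their curried forms are abstractions. Definitions and \textsf{let}-expressions are regarded as abbreviations and are unfolded. We write $M[N/x]$ for substitution and omit the variables when they are clear.

\begin{defi}[Conversion and cumulativity]
\emph{Conversion} $\equiv$ is the least congruence on all terms such that
\begin{gather*}
(\lambda x:A.M)\,N\equiv M[N/x],\qquad \lambda x:A.M\,x\equiv M\quad(x\text{ not free in }M),\\
\case_I(c(\vec P;\vec N),\vec z\,z.Q,(\vec x.h_c)_c)\equiv h_c[\vec N/\vec x],\qquad
\fix_i\,F\equiv t_i[(\fix_j\,F/f_j)_j].
\end{gather*}
\emph{Cumulativity} $\preceq$ is the least preorder that contains $\equiv$ and the order on sorts, and for which $B\preceq B'$ implies $\Pi x:A.B\preceq\Pi x:A.B'$.
\end{defi}

The following lemma is all the rewriting theory that we need.

\begin{lem}\label{inj}
\begin{enumerate}
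\item Sorts, products and terms $I(\vec M)$ with different heads are not convertible. If two of them with the same head are convertible, so are their components.
\item Let $A\preceq A'$. If $A\equiv I(\vec M)$, then $A'\equiv A$. If $A\equiv s$, then $A'\equiv s'$ for some $s'\ge s$. If $A\equiv\Pi x:C.B$, then $A'\equiv\Pi x:C.B'$ for some $B'\succeq B$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\lambda x:A.M\equiv\lambda x:A.(\lambda x:B.M)\,x\equiv\lambda x:B.M$. Hence two terms are convertible exactly when they are so after the domains of abstractions are erased. Orient the erased equations from left to right. They form a left-linear higher-order rewrite system whose only critical pairs, those of $\beta$ with $\eta$, are trivial. Every such system is confluent \cite{OR}. No rule applies at the root of a sort, a product or $I(\vec M)$, which gives (1). Then (2) follows by induction on $\preceq$.
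\end{proof}

\subsection{Typing rules}
Like \cite{LW}, which follows Paulin-Mohring \cite{PM}, we express the guard by constraints on judgments. We name sizes by variables, as in type-based termination \cite{Sized}, but these variables never occur in terms or types.

\begin{defi}[Constraints]
A \emph{size variable} $\iota$ is of one of two kinds, \emph{data} or \emph{proof}. A \emph{bound} $b$ is a finite set of inequalities ${<}\iota$ or ${\le}\iota$, all of one kind. The empty bound is $\epsilon$; a nonempty one is a \emph{data bound} or a \emph{proof bound}. We write ${<}b$ for $b$ with every inequality made strict. We write $b\Rightarrow b'$ if each inequality of $b'$, or its strict form, belongs to $b$. \emph{Constraints} are given by $r::=b\mid b\to r$.

Every term \emph{displays} $\epsilon$ and every data bound. A term $\Pi H.J(\vec q\,)$ with $J$ propositional displays every proof bound. A term $\Pi x:A.B$ displays $b\to r$ if $A$ displays $b$ and $B$ displays $r$.
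\end{defi}

A context is a list of declarations $x:^rA$, and a judgment has the form $\Gamma\vdash M:^rA$. We omit $\epsilon$. Free variables must be declared before use, and bound variables are fresh. The constraint $b\to r$ says that $M$ may be applied to arguments within $b$, with a result that obeys $r$. The rules are in Figure \ref{rules}, where $\Gamma\vdash\vec M:\Delta$ abbreviates the judgments $\Gamma\vdash M_i:A_i[M_1,\dots,M_{i-1}]$.

\begin{figure}[t]
\small
\begin{gather*}
\frac{s<s'}{\Gamma\vdash s:s'}\,(ax)\qquad
\frac{(x:^rA)\in\Gamma}{\Gamma\vdash x:^rA}\,(var)\qquad
\frac{\Gamma\vdash A:s\quad\Gamma,x:A\vdash B:s'\quad s\le s'\text{ or }s'=\Prop}{\Gamma\vdash\Pi x:A.B:s'}\,(\Pi)\\[1.5ex]
\frac{\Gamma\vdash A:s\quad\Gamma,x:A\vdash M:^bB}{\Gamma\vdash\lambda x:A.M:^b\Pi x:A.B}\,(\lambda)\qquad
\frac{\Gamma\vdash A:s\quad\Gamma,x:^bA\vdash M:^rB}{\Gamma\vdash\lambda x:A.M:^{b\to r}\Pi x:A.B}\,(\lambda^\to)\\[1.5ex]
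\frac{\Gamma\vdash M:^b\Pi x:A.B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:^bB[N/x]}\,(app)\qquad
\frac{\Gamma\vdash M:^{b\to r}\Pi x:A.B\quad\Gamma\vdash N:^bA}{\Gamma\vdash M\,N:^rB[N/x]}\,(app^\to)\\[1.5ex]
\frac{\Gamma\vdash M:^rA\quad A\preceq B}{\Gamma\vdash M:^rB}\,(cum)\qquad
\frac{\Gamma\vdash M:^bA\quad b\Rightarrow b'}{\Gamma\vdash M:^{b'}A}\,(weak)\\[1.5ex]
\frac{\Gamma\vdash\vec M:\Delta_I}{\Gamma\vdash I(\vec M):s_I}\,(ind)\qquad
\frac{\Gamma\vdash\vec P,\vec N:\Theta_I,\Lambda_c}{\Gamma\vdash c(\vec P;\vec N):I(\vec P,\vec w_c[\vec P,\vec N])}\,(con)\\[1.5ex]
\frac{\begin{array}{c}\Gamma\vdash M:^bI(\vec P,\vec U)\qquad\Gamma,\vec z:\Upsilon_I[\vec P],z:I(\vec P,\vec z\,)\vdash Q:s\qquad Q\text{ displays }r\\
\Gamma,(\vec x:\Lambda_c[\vec P])^{<b}\vdash h_c:^rQ[\vec w_c[\vec P,\vec x],c(\vec P;\vec x)]\quad\text{for all }c\end{array}}
{\Gamma\vdash\case_I(M,\vec z\,z.Q,(\vec x.h_c)_c):^rQ[\vec U,M]}\,(case)\\[1.5ex]
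\frac{\mathcal G(\vec t,\vec r\,)}{\Gamma\vdash\fix_i\,F:^{r_i}A_i}\,(\mathit{fix}^\to)\qquad
\frac{\mathcal G(\vec t\,',\vec r^{\,\circ})\qquad\Gamma,\vec f:\vec A\vdash t_j:A_j\text{ and }t_j\equiv t'_j\text{ for all }j}{\Gamma\vdash\fix_i\,F:A_i}\,(\mathit{fix})
\end{gather*}
\caption{Typing rules, with $F=(f_j/k_j:A_j:=t_j)_{j\le n}$}\label{rules}
\end{figure}

\medskip\noindent$(case)$: If $I$ is a data family and $b$ a data bound, all variables of $(\vec x:\Lambda_c[\vec P])^{<b}$ carry ${<}b$. If $I$ is propositional and $b$ a proof bound, the recursive fields carry ${<}b$. All other variables carry $\epsilon$. If $I$ is propositional and not a subsingleton, then $s$ must be $\Prop$. Recursive fields and subsingletons are defined below.

\medskip\noindent$(\mathit{fix}^\to)$ and $(\mathit{fix})$: Each $A_j$ is of the form $\Pi\Delta_j.B_j$, where $\Delta_j$ has length $k_j$ and ends with a type $I_j(\vec q_j)$. Each $r_j$ is of the form $b_{j1}\to\cdots\to b_{jk_j}\to r'_j$. The size variable $\iota$ occurs neither in $\Gamma$ nor in $\vec r$. Either it is a data variable and all $I_j$ are data families, or it is a proof variable and all $I_j$ are propositional. The constraints $r_j[{<}\iota]$ and $r_j[{\le}\iota]$ add the indicated inequality to $b_{jk_j}$, which must be empty or of the same kind. Now $\mathcal G(\vec t,\vec r\,)$ stands for the premises
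\[
\Gamma\vdash A_j:s_j\qquad\text{and}\qquad\Gamma,(f_l:^{r_l[<\iota]}A_l)_{l\le n}\vdash t_j:^{r_j[\le\iota]}A_j\qquad(j\le n).
\]
The constraint $r^\circ_j$ is $\epsilon\to\cdots\to\epsilon$, with $k_j$ arrows.

\medskip
A context is \emph{valid} if all its constraints are $\epsilon$ and each of its types has a sort in the preceding part.

\begin{defi}[Conditions on a block]\label{signature}
All judgments in this definition are over the preceding blocks. Each $\Delta_I$ is valid. Each $\Lambda_c$ consists of a telescope $\Xi_c$ followed by \emph{fields} of types $R_1,\dots,R_m$, on which nothing depends. The context $\Theta_I,\Xi_c$ is valid, and $\Theta_I,\Xi_c\vdash\vec w_c:\Upsilon_I$. Each $R_j$ either has a sort in $\Theta_I,\Xi_c$ or is \emph{recursive}. The latter means that $R_j=\Pi H.J(\vec q\,)$, where $J$ belongs to the block, $\Theta_I,\Xi_c,H$ is valid, and $\Theta_I,\Xi_c,H\vdash\vec q:\Delta_J$.

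For a data family, the types in $\Xi_c$ and $H$ and the nonrecursive $R_j$ must have sort $s_I$, and $s_J\le s_I$. A propositional family is a \emph{subsingleton} if it has at most one constructor, and all nonrecursive argument types of that constructor have sort $\Prop$.
\end{defi}

This is strict positivity, with recursive arguments listed last. Parameters may vary in recursive fields. Parameters and indices may belong to any universe.

\begin{rem}
The usual presentations have further premises, for instance that the target of $(cum)$ is well typed. Omitting premises only adds judgments, and judgmentally equal terms are convertible. Our theorem therefore applies to those presentations too. The familiar guard \cite{Gimenez,LW} asks that every recursive call be made on a recursive pattern variable, possibly applied to arguments, that comes from analysing the decreasing argument or a part of it. Such a definition is typed by $(\mathit{fix})$ with $t'_j=t_j$: the decreasing argument carries ${\le}\iota$, and these pattern variables carry ${<}\iota$.
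\end{rem}

\begin{exa}
\begin{enumerate}
\item Accessibility is a subsingleton with parameters $A,R,x$ and one recursive field $g:\Pi y:A.\,R\,y\,x\to\mathtt{Acc}(A,R,y)$. In a fixpoint on an accessibility proof, $g\,y\,h$ carries ${<}\iota$. This gives well-founded recursion into every sort.
\item Let $\mathtt{minus}\,n\,k$ return $n$ if $n$ or $k$ is zero, and recurse on the predecessors otherwise. By $(\mathit{fix}^\to)$ it has the constraint $b\to\epsilon\to b$ for every data bound $b$. Another fixpoint may therefore call itself on $\mathtt{minus}\,p\,k$ when its argument is $\mathtt S\,p$.
\item The body $\lambda n:\nat.(\lambda y:\nat.\mathtt O)(f\,n)$ is accepted by $(\mathit{fix})$, being convertible to $\lambda n:\nat.\mathtt O$. The fixpoint applied to $\mathtt O$ has an infinite reduction, even if fixpoints unfold only on constructors.
\item The condition that $Q$ displays $r$ cannot be dropped. Let the proposition $T$ have one constructor, with argument $g:\mathtt{False}\to T$. Propositional extensionality gives $(\mathtt{False}\to T)=T$. If $g$ remained smaller after transport along this equation, recursion on $T$ would prove $\mathtt{False}$. This example is due to Schepler and D\'en\`es (Coq-Club mailing list, 2013).
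\end{enumerate}
\end{exa}

\section{Set-theoretic model construction}\label{sets}

\subsection{Background}
We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. As in \cite{TS}, $\kappa_0$ is uncountable, because $\nat:\Type_0$ denotes an infinite set. We identify $0$ with $\varnothing$ and $1$ with $\{\varnothing\}$, and we use Kuratowski pairs.

\begin{defi}[Coding of functions and triples]
For a function $f$, let $\lam(f)=\varnothing$ if all values of $f$ are $\varnothing$, and $\lam(f)=(0,f)$ otherwise. Let $\app(a,x)=f(x)$ if $a=(0,f)$ for a function $f$ defined at $x$, and $\app(a,x)=\varnothing$ otherwise. A \emph{triple} is a set $\langle X,x,y\rangle=(1,(X,x,y))$. For a function $Y$ on $X$, let
\[
\PI(X,Y)=\Bigl\{\lam(f)\Bigm| f\in\prod_{x\in X}Y(x)\Bigr\},\qquad
\SI(X,Y)=\{\langle X,x,y\rangle\mid x\in X,\ y\in Y(x)\}.
\]
\end{defi}

We have $\app(\lam(f),x)=f(x)$ on the domain of $f$, and the rank of $\app(a,x)$ is at most that of $a$. If all $Y(x)\subseteq1$, then $\PI(X,Y)\subseteq1$. Moreover, $\PI(X,Y)=1$ exactly when all $Y(x)=1$. We write $\app(a,\vec x)$ for iterated application.

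The operation $\lam$ is essentially that of \cite{MW}, but we use it in every product, whatever its sort. Lee and Werner use Aczel's trace encoding \cite{Aczel}. A trace forgets the part of the domain on which the function is $\varnothing$, and we need products to remember their domains.

\begin{lem}\label{decompose}
A set $\PI(X,Y)\not\subseteq1$ determines $X$ and $Y$, and so does a nonempty set $\SI(X,Y)$. No set has both forms. In either case $X$ has smaller rank than the set, and no $Y(x)$ has greater rank.
\end{lem}
\begin{proof}
The product has an element $(0,f)$, and $X$ is the domain of $f$. By changing $f$ at $x$ we see that $Y(x)=\{\app(a,x)\mid a\in\PI(X,Y)\}$. The rest is immediate.
\end{proof}

We call the sets of this lemma \emph{proper products} and \emph{proper sums}. Any other set that is not a subset of $1$ is \emph{plain}. A positive integer is not a pair, so every set that contains one is plain. In particular, $\{0,1\}$ and $V_{\kappa_i}$ are plain.

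We define a set $\sem M_\gamma$ for every term $M$ and every assignment $\gamma$ of sets to variables, by recursion on the signature and then on $M$. For a telescope, $\sem\Delta_\gamma$ is the set of lists $\vec a$ with $a_i\in\sem{A_i}_{\gamma,a_1,\dots,a_{i-1}}$. We first describe the clauses that need preparation.

\subsection{Interpretation of inductive types}
Number the constructors of $I$ by $1,\dots,\ell$. Let $(\vec p,\vec o\,)\in\sem{\Delta_I}$. For a data family, consider the equation
\begin{equation}\label{eq}
\sem I(\vec p,\vec o\,)=\SI_{c\in\{1,\dots,\ell\}}\ \SI_{\vec a\in\sem{\Xi_c}_{\vec p}}
\begin{cases}\PI_{j\in\{1,\dots,m\}}\sem{R_j}_{\vec p,\vec a}&\text{if }\sem{\vec w_c}_{\vec p,\vec a}=\vec o,\\ \varnothing&\text{otherwise,}\end{cases}
\end{equation}
where $R_1,\dots,R_m$ are the field types of $c$, and the second sum is iterated, once for each entry of $\Xi_c$. For a propositional family, replace the right side by $1$ if it is nonempty. Outside $\sem{\Delta_I}$, let $\sem I$ be $\varnothing$.

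The right sides are monotone in the families of the block. As in \cite{Dybjer}, we take the least solution, computing stage $\alpha$ from the union of the earlier stages. The iteration closes at any infinite regular cardinal above the cardinalities of the sets $\sem H$ in the recursive fields.

For a data family, the elements of $\sem I(\vec p,\vec o\,)$ are thus nested triples $\sem c(\vec p;\vec a)$, one for each $c$ and each $\vec a\in\sem{\Lambda_c}_{\vec p}$ with $\sem{\vec w_c}_{\vec p,\vec a}=\vec o$. Both $c$ and the \emph{components} $\vec a$ can be read off from such an element, and the components have smaller rank.

For a propositional family, let $\sem c(\vec p;\vec a)=\varnothing$. If $\sem I(\vec p,\vec o\,)=1$, the \emph{stage} of $I$ at $(\vec p,\vec o\,)$ is the first stage at which this holds. There are then $c$ and $\vec a$ as above such that, for each recursive field $\Pi H.J(\vec q\,)$ and each $\vec h\in\sem H$, the stage of $J$ at $\sem{\vec q\,}_{\vec p,\vec a,\vec h}$ is smaller. We call such a pair $(c,\vec a)$ a \emph{witness}.

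\subsection{Interpretation of recursion}
Fix $\gamma$, and let the types $A_j=\Pi\Delta_j.B_j$ have the form required by the fixpoint rules. The \emph{size} $|\vec a|$ of $\vec a\in\sem{\Delta_j}_\gamma$ is the rank of its last entry if $I_j$ is a data family. Otherwise it is the stage of $I_j$ at $\sem{\vec q_j}_{\gamma,\vec a}$.

\begin{defi}\label{solves}
A list $\vec G$ of sets \emph{solves} $\vec t$ if there are lists $\vec G^\alpha$, indexed by ordinals, such that for all $j$ and all $\vec a\in\sem{\Delta_j}_\gamma$,
\[
\app(G_j,\vec a)=\begin{cases}\app(G^\alpha_j,\vec a)&\text{if }|\vec a|<\alpha,\\
\app(\sem{t_j}_{\gamma[\vec f\mapsto\vec G^\alpha]},\vec a)&\text{if }|\vec a|=\alpha.\end{cases}
\]
\end{defi}

Every fixed point of $\vec G\mapsto\sem{\vec t\,}_{\gamma[\vec f\mapsto\vec G]}$ solves $\vec t$, with $\vec G^\alpha=\vec G$. There is also always a \emph{recursive solution}. Define $g_j(\vec a)$ by recursion on $|\vec a|$, using the second line above. Here $G^\alpha_l$ is the iterated $\lam$ of the function on $\sem{\Delta_l}_\gamma$ that agrees with $g_l$ on sizes below $\alpha$ and is $\varnothing$ elsewhere. Then let $G_j$ be the iterated $\lam$ of $g_j$.

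\begin{defi}[The interpretation]\label{interpretation}
\begin{align*}
\sem x_\gamma&=\gamma(x),&\sem{M\,N}_\gamma&=\app(\sem M_\gamma,\sem N_\gamma),\\
\sem\Prop_\gamma&=\{0,1\},&\sem{\Pi x:A.B}_\gamma&=\PI(\sem A_\gamma,\ a\mapsto\sem B_{\gamma[x\mapsto a]}),\\
\sem{\Type_i}_\gamma&=V_{\kappa_i},&\sem{\lambda x:A.M}_\gamma&=\lam(a\in\sem A_\gamma\mapsto\sem M_{\gamma[x\mapsto a]}),\\
\sem{I(\vec M)}_\gamma&=\sem I(\sem{\vec M}_\gamma),&\sem{c(\vec P;\vec N)}_\gamma&=\sem c(\sem{\vec P}_\gamma;\sem{\vec N}_\gamma).
\end{align*}
A case analysis of $M$ over a data family denotes $\sem{h_c}_{\gamma[\vec x\mapsto\vec a]}$ if $\sem M_\gamma$ has constructor $c$ and components $\vec a$. Over a subsingleton with constructor $c$, it denotes $\sem{h_c}_{\gamma[\vec x\mapsto\vec\varnothing]}$.

The term $\fix_i\,F$ denotes $G_i$, where $\vec G$ is the fixed point of $\vec G\mapsto\sem{\vec t\,}_{\gamma[\vec f\mapsto\vec G]}$ in $\prod_j\sem{A_j}_\gamma$ if there is exactly one, and the recursive solution otherwise. In all remaining cases the value is $\varnothing$.
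\end{defi}

\section{Realizing sets in an untyped model}\label{untyped}

Finitely many derivations, together with their side conditions and their signature, involve only finitely many sorts. From now on we fix a level above all of them, discard the sorts from that level upward, and let $\kappa$ be the inaccessible cardinal of that level.

\subsection{The domain}
We define \emph{tokens}, and relations $\frown$ and $\le$ between them, by recursion on rank. A \emph{clique} is a set of tokens pairwise related by $\frown$, and a \emph{point} is a clique that belongs to $V_\kappa$. Two points are \emph{compatible} if their union is a clique. We write $\dn y$ for the downward closure of $y$ under $\le$. A token is a pair $(\vec y,o)$, where $o\in V_\kappa$ and $\vec y=(y_0,y_1,\dots)$ is an infinite sequence of points. We put
\begin{align*}
(\vec y,o)\frown(\vec y\,',o')&\iff o=o',\text{ or $y_i$ and $y'_i$ are incompatible for some }i,\\
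(\vec y,o)\le(\vec y\,',o')&\iff o=o'\text{ and }y'_i\subseteq\dn y_i\text{ for all }i.
\end{align*}
Induction on rank shows that $\le$ is a preorder and that $\tau\le\tau'\frown\tau''$ implies $\tau\frown\tau''$. Thus the downward closure of a clique is a clique. Let $D$ be the set of downward closed cliques, ordered by inclusion. It contains $\varnothing$ and is closed under unions of chains.

A map $\Phi:D^n\to D$ is \emph{continuous} if it is monotone and each token of $\Phi(\vec d\,)$ belongs to $\Phi(\dn y_1,\dots,\dn y_n)$ for some points $y_i\subseteq d_i$. A union of fewer than $\kappa$ points inside one clique is a point, so continuous maps compose. They are also closed under unions of chains. Hence least fixed points, obtained by transfinite iteration, are continuous in their parameters.

For $\tau=(\vec y,o)$, let $y\triangleright\tau$ be the token obtained by putting the point $y$ in front of $\vec y$. Every token has this form in exactly one way. For $d,e\in D$ and continuous $\Phi$, define
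\[
d\cdot e=\{\tau\mid y\triangleright\tau\in d\text{ for some point }y\subseteq e\},\qquad
\mathsf{abs}(\Phi)=\{y\triangleright\tau\mid\tau\in\Phi(\dn y)\}.
\]
Both sets are downward closed. The first is a clique because points inside $e$ are compatible. The second is a clique because $\Phi(\dn y)\cup\Phi(\dn y')\subseteq\Phi(\dn(y\cup y'))$ for compatible $y,y'$. Application is continuous, and abstraction preserves continuity in parameters. Since $d$ is downward closed,
\begin{equation}\label{step}
y\triangleright\tau\in d\iff\tau\in d\cdot\dn y.
\end{equation}
This gives $\mathsf{abs}(e\mapsto d\cdot e)=d$, and continuity gives $\mathsf{abs}(\Phi)\cdot e=\Phi(e)$.

For $o\in V_\kappa$, let $\at(o)=\{((\varnothing,\varnothing,\dots),o)\}$, and call $\atm o=\dn\at(o)$ an \emph{atom}. It consists of all tokens with second component $o$, and no other token is coherent with the token of $\at(o)$. Therefore $\at(o)\subseteq d$ if and only if $d=\atm o$. In particular, atoms are maximal.

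Finally, let $[d_1,\dots,d_m]$ be the abstraction of the map that sends $\atm j$ to $d_j$ and everything else to $\varnothing$. Its $j$th entry is recovered by applying it to $\atm j$.

\subsection{Realizers}
We attach a point $\pt_Z(a)$ to each $a\in Z\in V_\kappa$. Write $y\triangleright y'=\{y\triangleright\tau\mid\tau\in y'\}$, and take the least solution of
\[
\pt_Z(a)=\begin{cases}
\varnothing&\text{if }Z=1,\\
\at(a)&\text{if $Z$ is plain},\\
\bigcup_{x\in X}\pt_X(x)\triangleright\pt_{Y(x)}(\app(a,x))&\text{if $Z=\PI(X,Y)$ is proper},\\
(\at(1)\triangleright\pt_X(x))\cup(\at(2)\triangleright\pt_{Y(x)}(x'))&\text{if }Z=\SI(X,Y),\ a=\langle X,x,x'\rangle.
\end{cases}
\]

\begin{lem}\label{points}
This defines points, and $\pt_Z(a)$ and $\pt_Z(a')$ are incompatible when $a\ne a'$.
\end{lem}
\begin{proof}
We treat all sets $Z$ of one rank together, by induction on that rank. By Lemma \ref{decompose}, the points to the left of $\triangleright$ are already defined, and the sets to its right have no greater rank than $Z$. The equations are thus monotone in the unknowns, and they have a least solution.

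Unfold the equations from $(Z,a)$ into a tree whose edges are labelled by the points to the left of $\triangleright$. A token of $\pt_Z(a)$ has the form $y_1\triangleright\cdots\triangleright y_n\triangleright\tau$, where $y_1,\dots,y_n$ label a finite path that ends at an element $o$ of a plain set, and $\tau\in\at(o)$. There are fewer than $\kappa$ such paths. Two different ones part at edges with incompatible labels, by the induction hypothesis. Their tokens are therefore coherent, and $\pt_Z(a)$ is a point.

We prove incompatibility by a second induction, on the larger of the ranks of $a$ and $a'$. It is clear for plain sets. In a product, $\app(a,x)\ne\app(a',x)$ for some $x$. In a sum, the two triples differ in their elements of $X$, or else in their elements of the same $Y(x)$. In each case the induction hypothesis gives incoherent tokens $\tau,\tau'$ below edges with the same label $y$. Then $y\triangleright\tau$ and $y\triangleright\tau'$ are incoherent.
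\end{proof}

\begin{defi}
For $a\in Z\in V_\kappa$, we say that $d$ \emph{realizes} $a$ in $Z$, and write $d\Vdash_Za$, if $\pt_Z(a)\subseteq d$. The least realizer is $\hat a=\dn\pt_Z(a)$, where $Z$ is understood. A list $\vec d$ realizes $\vec a\in\sem\Delta$ if each $d_i$ realizes $a_i$ in $\sem{A_i}_{a_1,\dots,a_{i-1}}$.
\end{defi}

\begin{lem}\label{real}
\begin{enumerate}
\item An element of $D$ realizes at most one element of $Z$.
\item If $Z$ is plain, the only realizer of $a\in Z$ is $\atm a$. Every $d$ realizes $\varnothing$ in $1$.
\item For $f\in\prod_{x\in X}Y(x)$, we have $d\Vdash_{\PI(X,Y)}\lam(f)$ if and only if $d\cdot\hat x\Vdash_{Y(x)}f(x)$ for all $x\in X$.
\item $d\Vdash_{\SI(X,Y)}\langle X,x,x'\rangle$ if and only if $d\cdot\atm1\Vdash_Xx$ and $d\cdot\atm2\Vdash_{Y(x)}x'$.
\end{enumerate}
\end{lem}
\begin{proof}
Use Lemma \ref{points} for (1) and the definition for (2). Statements (3) and (4) follow from (\ref{step}). If the product in (3) is not proper, then it and all $Y(x)$ equal $1$, and both sides hold.
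\end{proof}

For a constructor $c$ with $n$ entries in $\Xi_c$ and $m$ fields, let
\[
c^D(d_1,\dots,d_{n+m})=[\atm c,[d_1,\dots[d_n,[d_{n+1},\dots,d_{n+m}]]\dots]].
\]
The \emph{$c$-components} of an arbitrary $d\in D$ are obtained by the projections that recover the $d_i$ from this expression. Lemma \ref{real} and equation (\ref{eq}) give, for a data family,
\begin{equation}\label{con}
d\Vdash_{\sem I(\vec p,\vec o\,)}\sem c(\vec p;\vec a)\iff d\cdot\atm1=\atm c\text{ and the $c$-components of $d$ realize }\vec a.
\end{equation}

\subsection{Untyped values}
For an assignment $\rho$ of elements of $D$ to variables, define $\den M_\rho\in D$ by
\begin{gather*}
\den x_\rho=\rho(x),\qquad\den s_\rho=\atm{\sem s},\qquad\den{M\,N}_\rho=\den M_\rho\cdot\den N_\rho,\\
\den{\lambda x:A.M}_\rho=\mathsf{abs}(d\mapsto\den M_{\rho[x\mapsto d]}),\qquad\den{c(\vec P;\vec N)}_\rho=c^D(\den{\vec N}_\rho),
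\end{gather*}
and by the following clauses. The value is $\varnothing$ when no condition applies.
\begin{itemize}
\item $\den{\Pi x:A.B}_\rho=\atm{\PI(X,Y)}$ if $\den A_\rho=\atm X$ and $\den B_{\rho[x\mapsto\hat a]}=\atm{Y(a)}$ for all $a\in X$.
\item $\den{I(\vec M)}_\rho=\atm{\sem I(\vec a)}$ if $\den{\vec M}_\rho$ realizes $\vec a\in\sem{\Delta_I}$ and $\sem I(\vec a)\in V_\kappa$.
\item A case analysis of $M$ has the value $\den{h_c}_{\rho[\vec x\mapsto\vec d\,]}$, where $\vec d$ lists the $c$-components of $\den M_\rho$, if $\den M_\rho\cdot\atm1=\atm c$. For a subsingleton with constructor $c$, this test is omitted.
\item $(\den{\fix_j\,F}_\rho)_j$ is the least fixed point of $\vec d\mapsto\den{\vec t\,}_{\rho[\vec f\mapsto\vec d\,]}$.
\end{itemize}
In each conditional clause the alternatives exclude one another, and each asks for the presence of fewer than $\kappa$ tokens. Hence, by induction on $M$, the value is well defined and continuous in the free variables.

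\begin{lem}\label{conv}
\begin{enumerate}
\item $\den{M[N/x]}_\rho=\den M_{\rho[x\mapsto\den N_\rho]}$.
\item If $M\equiv N$, then $\den M_\rho=\den N_\rho$.
\item If $A\preceq B$ and $\den A_\rho=\atm X$, then $\den B_\rho=\atm{X'}$ for some $X'\supseteq X$, and $d\Vdash_Xa$ implies $d\Vdash_{X'}a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is an induction on $M$. For (2), the clauses are compositional. The four equations follow from (1), the two laws of $\mathsf{abs}$, the projections of $c^D$, and the fixed point equation. We prove (3) by induction on $\preceq$, using (2) for conversion, Lemma \ref{real}(2) for sorts, and Lemma \ref{real}(3) for products.
\end{proof}

\section{Soundness of the set-theoretic model}\label{soundness}

A \emph{value} is a pair $u=(d,a)$ of an element of $D$ and a set. Values are applied by $(d,a)\cdot(e,a')=(d\cdot e,\app(a,a'))$. An \emph{environment} $\xi$ assigns values to variables and ordinals to size variables. We write $\rho$ and $\gamma$ for its two components on variables, and $M^\xi=(\den M_\rho,\sem M_\gamma)$. An ordinal \emph{meets} a bound if it satisfies all its inequalities under $\xi$.

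\begin{defi}[Satisfaction]
The relation $\xi\models u:^rA$, for $u=(d,a)$, is defined as follows.
\begin{enumerate}
\item[(S1)] $\xi\models u:A$ if $\den A_\rho=\atm X$ and $d\Vdash_Xa$ for some $X$.
\item[(S2)] For a data bound $b$, we require (S1), and that the rank of every triple of the form $\app(a,\vec x)$ meets $b$. The list $\vec x$ may be empty.
\item[(S3)] For a proof bound $b$, the definition is inductive. We require (S1) and one of two conditions. The first is that $A\equiv J(\vec q\,)$ with $J$ propositional, and the stage of $J$ at the list realized by $\den{\vec q\,}_\rho$ meets $b$. The second is that $A\equiv\Pi x:C.B$, and $\xi\models v:C$ implies $\xi[x\mapsto v]\models u\cdot v:^bB$.
\item[(S4)] For $b\to r$, we require that $A\equiv\Pi x:C.B$, and that $\xi\models v:^bC$ implies $\xi[x\mapsto v]\models u\cdot v:^rB$.
\end{enumerate}
We write $\xi\models\Gamma$ if $\xi\models\xi(x):^rA$ for each declaration $x:^rA$ of $\Gamma$.
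\end{defi}

Clause (S4) does not include (S1). It describes functions that are known to be correct only on some arguments. Satisfaction depends on $A$ only up to conversion, and it does not depend on $\gamma$. By Lemma \ref{inj}, the choice of $J(\vec q\,)$ or $\Pi x:C.B$ is immaterial. These terms can be taken without new free variables, by substituting $\Prop$ for any such variables.

\begin{lem}\label{sat}
\begin{enumerate}
\item Satisfaction is preserved when $A$ is replaced by $B\succeq A$, and when a bound $b$ is replaced by $b'$ with $b\Rightarrow b'$.
\item If $\xi[x\mapsto N^\xi]\models u:^rB$, then $\xi\models u:^rB[N/x]$.
\item If $\xi\models u:\Pi x:A.B$ and $\xi\models v:A$, then $\xi[x\mapsto v]\models u\cdot v:B$.
\item Let $\den A_\rho=\atm X$, and let $f$ be a function on $X$. If $\xi[x\mapsto(\hat a,a)]\models(d\cdot\hat a,f(a)):B$ for all $a\in X$, then $\xi\models(d,\lam(f)):\Pi x:A.B$.
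\end{enumerate}
\end{lem}
\begin{proof}
(1) and (2) follow by induction on the definition of satisfaction, using Lemmas \ref{inj}(2) and \ref{conv}. For (3), let $\den{\Pi x:A.B}_\rho=\atm{\PI(X,Y)}$, with $X,Y$ as in its defining clause, and let $v=(e,a)$. Then $e\supseteq\hat a$. Monotonicity and the maximality of atoms give $\den B_{\rho[x\mapsto e]}=\atm{Y(a)}$. Now apply Lemma \ref{real}(3) and monotonicity of application. The converse direction of that lemma gives (4).
\end{proof}

The next lemma carries constraints through a dependent case analysis.

\begin{lem}[Transport]\label{transport}
Let $\xi_0$ and $\xi$ agree on size variables. Suppose that $Q$ displays $r$, that $\den Q_{\rho_0}$ is an atom, and that $\sigma$ is a substitution with $\rho_0(x)\subseteq\den{x\sigma}_\rho$ for every $x$ free in $Q$. Then $\xi_0\models u:^rQ$ if and only if $\xi\models u:^rQ\sigma$.
\end{lem}
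\begin{proof}
We use induction on $Q$. By Lemma \ref{conv}(1) and monotonicity, $\den{Q\sigma}_\rho$ contains the atom $\den Q_{\rho_0}$, so they are equal. This settles (S1) and (S2). If $Q=J(\vec q\,)$, the list realized by $\den{\vec q\,}_{\rho_0}$ is also realized by $\den{\vec q\sigma}_\rho$, so the stages agree. If $Q=\Pi x:A.B$, then $\den A_{\rho_0}$ is an atom, and so is the untyped value of $B$ in $\xi_0[x\mapsto v]$ whenever $\xi_0\models v:A$. The induction hypotheses for $A$ and $B$ then identify the conditions in (S3) and (S4).
\end{proof}

\begin{lem}[Realizability]\label{main}
If $\Gamma\vdash M:^rA$ and $\xi\models\Gamma$, then $\xi\models M^\xi:^rA$.
\end{lem}
\begin{proof}
We use induction on the number of blocks, and then on the derivation. Since sorts denote plain sets, the claim for $\Gamma\vdash A:s$ says that
\begin{equation}\label{type}
\den A_\rho=\atm{\sem A_\gamma}\quad\text{and}\quad\sem A_\gamma\in\sem s.
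\end{equation}
A derivation for a product or a term $I(\vec M)$ ends with $(\Pi)$ or $(ind)$, followed by instances of $(cum)$ and $(weak)$. The induction hypothesis therefore also applies to the components of such a term.

\medskip\noindent\emph{The signature.} The judgments of Definition \ref{signature} are over earlier blocks, so the lemma holds for them. We deduce two facts.

First, $\sem I(\vec a)\in\sem{s_I}$. This is clear for $\Prop$, so let $s_I=\Type_i$. By (\ref{type}), the sets that interpret the types in $\Xi_c$ and $H$ and the nonrecursive fields lie in $V_{\kappa_i}$. The equation for $\sem I(\vec a)$ thus refers to fewer than $\kappa_i$ sets $\sem J(\vec a')$, all with $s_J\le s_I$. Closing under this reference relation gives a system of fewer than $\kappa_i$ equations. Some regular $\mu<\kappa_i$ exceeds the cardinalities of all sets $\sem H$ in this system. Its iteration closes at $\mu$, and all stages up to $\mu$ lie in $V_{\kappa_i}$, by inaccessibility.

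Second, the two interpretations agree on the signature in the following sense.
\begin{quote}
$(*)$ Let $\vec d$ realize a list $\vec a$ for an initial part of $\Delta_I$, of $\Theta_I,\Lambda_c$, or of $\Theta_I,\Xi_c,H$. The next type $C$ satisfies $\den C_{\vec d}=\atm{\sem C_{\vec a}}$. Likewise, the untyped values of $\vec w_c$ and $\vec q$ realize their set values, in $\Upsilon_I$ and $\Delta_J$ respectively.
\end{quote}
Except when $C$ is a recursive field, this is the lemma for the earlier blocks, applied entry by entry. For a recursive field it then follows from the first fact and the clauses for $\den{J(\vec q\,)}$ and for products.

\medskip\noindent\emph{The basic rules.} The cases $(ax)$ and $(var)$ are immediate, and $(cum)$ and $(weak)$ are Lemma \ref{sat}(1). For $(\Pi)$, apply (\ref{type}) to $A$, and to $B$ in each $\xi[x\mapsto(\hat a,a)]$. The resulting product lies in $\sem{s'}$, by inaccessibility or because a product of subsets of $1$ is a subset of $1$.

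For an abstraction, (\ref{type}) shows that $(\lambda x:A.M)^\xi\cdot v=M^{\xi[x\mapsto v]}$ whenever $\xi\models v:A$. This proves $(\lambda^\to)$, and the condition on applications in (S3) for $(\lambda)$. Lemma \ref{sat}(4) gives (S1). For (S2), $\lam(f)$ is not a triple, and each $\app(\lam(f),x)$ is $\varnothing$ or a value of $f$.

Rule $(app^\to)$ follows from (S4) and Lemma \ref{sat}(2). Rule $(app)$ follows from Lemma \ref{sat}(3) and (2), since the additional conditions in (S2) and (S3) pass to applications.

For $(ind)$ and $(con)$, the induction hypothesis and $(*)$ show, entry by entry, that the untyped values of the arguments realize their set values. This proves $(ind)$. By $(*)$ again, the type in $(con)$ has the untyped value $\atm{\sem I(\vec p,\vec o\,)}$, where $\vec p$ and $\vec o$ are the set values of the parameters and of $\vec w_c$. For a data family we conclude by (\ref{con}). For a propositional family this set is $1$.

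\medskip\noindent$(case)$ By the induction hypothesis for $M$, the lists $\den{\vec P}_\rho,\den{\vec U}_\rho$ realize some $(\vec p,\vec o\,)\in\sem{\Delta_I}$, and $\den M_\rho$ realizes $a=\sem M_\gamma$ in $\sem I(\vec p,\vec o\,)$. Let $\xi_0$ extend $\xi$ by sending $\vec z,z$ to $\vec o,a$, paired with their least realizers. By $(*)$, it satisfies the context of $Q$. Hence $\den Q_{\rho_0}$ is an atom.

We choose a constructor $c$, a list $\vec a\in\sem{\Lambda_c}_{\vec p}$ with $\sem{\vec w_c}_{\vec p,\vec a}=\vec o$, and realizers $\vec d$ of $\vec a$.
\begin{itemize}
\item For a data family, write $a=\sem c(\vec p;\vec a)$ and take the $c$-components of $\den M_\rho$. They realize $\vec a$ by (\ref{con}).
\item For a subsingleton, take a witness $(c,\vec a)$ and the $c$-components of $\den M_\rho$. All argument types denote $1$, so all $a_i$ are $\varnothing$ and any list realizes them.
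\item For any other propositional family, take a witness and its least realizers.
\end{itemize}
Let $\xi'$ extend $\xi$ by $x_i\mapsto(d_i,a_i)$. By $(*)$, these values satisfy (S1) at the types $\Lambda_c[\vec P]$. They also satisfy ${<}b$ where it is required. Indeed, for a data bound the rank of the triple $a$ meets $b$, and the $a_i$ and their applications have smaller rank. For a proof bound the stage of $I$ at $(\vec p,\vec o\,)$ meets $b$, and we use the definition of a witness, together with $(*)$ and Lemma \ref{sat}(3).

The induction hypothesis for $h_c$ now gives $\xi'\models h_c^{\xi'}:^rQ[\vec w_c[\vec P,\vec x],c(\vec P;\vec x)]$. In $\xi'$ the substituted terms realize $\vec o$ and $a$, by $(*)$ and by (\ref{con}) or Lemma \ref{real}(2). So do $\vec U$ and $M$ in $\xi$. Two applications of Lemma \ref{transport} give
\[
\xi_0\models h_c^{\xi'}:^rQ\qquad\text{and}\qquad\xi\models h_c^{\xi'}:^rQ[\vec U,M].
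\]
In the first two situations, $h_c^{\xi'}$ is the value of the case analysis, and we are done.

In the third, $Q$ has sort $\Prop$ and the case analysis has a value $(e,\varnothing)$. We claim that if some value satisfies $r$ at $Q$ in $\xi_0$, then every value $(e,\varnothing)$ does. This follows by induction on $Q$, for all environments that satisfy its context. If $r$ is a bound, then $Q$ denotes $1$, so (S1) and (S2) hold for $(e,\varnothing)$. The first condition of (S3) does not mention the value. If $Q$ is a product, its codomain has sort $\Prop$ by a subderivation, and $(e,\varnothing)\cdot v$ again has second component $\varnothing$. This handles the second condition of (S3), and (S4). The claim and Lemma \ref{transport} complete the case.

\medskip\noindent$(\mathit{fix}^\to)$ Let $d_j=\den{\fix_j\,F}_\rho$, so that $d_j=\den{t_j}_{\rho[\vec f\mapsto\vec d\,]}$. Using only these equations and the premises $\mathcal G(\vec t,\vec r\,)$, we prove:
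\begin{quote}
$(**)$ If $\vec G$ solves $\vec t$, then $\xi\models(d_j,G_j):^{r_j}A_j$ for all $j$.
\end{quote}
Call a list $\vec v$ of values \emph{admissible for $j$} if its entries satisfy the successive types of $\Delta_j$ with the bounds $b_{j1},\dots,b_{jk_j}$. Apply the induction hypothesis to the components of $A_j$. It shows that the set components $\vec a$ of such a list belong to $\sem{\Delta_j}_\gamma$, and that the untyped value of $\vec q_j$ realizes its set value. Consequently, the last entry satisfies the additional inequality ${<}\iota$ exactly when $|\vec a|$ is less than the value of $\iota$, and similarly for ${\le}\iota$.

We show by induction on $\alpha=|\vec a|$ that $(d_j,G_j)\cdot\vec v$ satisfies $r'_j$ at $B_j$, in $\xi$ extended by $\vec v$. Let $\xi^\alpha$ extend $\xi$ by $\iota\mapsto\alpha$ and $f_l\mapsto(d_l,G^\alpha_l)$. On arguments of size less than $\alpha$, the sets $G^\alpha_l$ and $G_l$ give the same results. The hypothesis for smaller sizes therefore says that $\xi^\alpha$ satisfies each declaration $f_l:^{r_l[<\iota]}A_l$. By the induction hypothesis for the derivation, $t_j^{\xi^\alpha}\cdot\vec v$ satisfies $r'_j$ at $B_j$. By Definition \ref{solves} and the equation for $d_j$, this value is $(d_j,G_j)\cdot\vec v$. This proves $(**)$.

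In both alternatives of Definition \ref{interpretation}, the list $(\sem{\fix_j\,F}_\gamma)_j$ solves $\vec t$, and the case follows.

\medskip\noindent$(\mathit{fix})$ Define $\vec d$ as before. By Lemma \ref{conv}(2), $d_j=\den{t'_j}_{\rho[\vec f\mapsto\vec d\,]}$, so $(**)$ holds for $\vec t\,'$ and $\vec r^{\,\circ}$. Let $\vec G$ be the recursive solution for $\vec t\,'$. Each $G_j$ is an iterated $\lam$ over $\sem{\Delta_j}_\gamma$. Thus $(**)$ and repeated use of Lemma \ref{sat}(4) show that $d_j$ realizes $G_j$ in $\sem{A_j}_\gamma$.

We may now apply the induction hypothesis for $t_j$ with $f_l\mapsto(d_l,G_l)$. It shows that $d_j$ also realizes $\sem{t_j}_{\gamma[\vec f\mapsto\vec G]}$ in the same set. By Lemma \ref{real}(1), $\vec G$ is a fixed point for $\vec t$.

Let $\vec G'\in\prod_j\sem{A_j}_\gamma$ be any fixed point for $\vec t$, and let $\xi'$ extend $\xi$ by sending $f_l$ to $G'_l$ with its least realizer. This environment satisfies $\vec f:\vec A$. By Lemma \ref{sat}(3), it also satisfies the constrained declarations of $\vec f$, for every value of $\iota$. Given $\vec a\in\sem{\Delta_j}_\gamma$, set $\iota$ to $|\vec a|$ and apply the induction hypotheses for both $t_j$ and $t'_j$. These terms have the same untyped value. Applied to the least realizers of $\vec a$, it realizes both $\app(\sem{t_j}_{\gamma'},\vec a)$ and $\app(\sem{t'_j}_{\gamma'},\vec a)$ in one set. Hence
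\[
\app(\sem{t'_j}_{\gamma'},\vec a)=\app(\sem{t_j}_{\gamma'},\vec a)=\app(G'_j,\vec a),
\]
and $\vec G'$ solves $\vec t\,'$. Each $G'_j$ is an iterated $\lam$ as well, so $(**)$ and Lemma \ref{sat}(4) show that $d_j$ realizes $G'_j$. Therefore $\vec G'=\vec G$. The fixed point is unique, $\sem{\fix_i\,F}_\gamma=G_i$, and the proof is complete.
\end{proof}

\begin{thm}[Soundness]\label{sound}
Let $\Gamma$ be a valid context and $\gamma\in\sem\Gamma$.
\begin{enumerate}
\item If $\Gamma\vdash M:A$ and $\Gamma\vdash A:s$, then $\sem M_\gamma\in\sem A_\gamma$.
\item If $\Gamma\vdash M:A$, $\Gamma\vdash N:A$ and $M\equiv N$, then $\sem M_\gamma=\sem N_\gamma$.
\item If $\Gamma\vdash A:s$, $\Gamma\vdash B:s'$ and $A\preceq B$, then $\sem A_\gamma\subseteq\sem B_\gamma$.
\item If $F$ satisfies the premises of $(\mathit{fix})$ in $\Gamma$, then $(\sem{\fix_j\,F}_\gamma)_j$ is the only $\vec G\in\prod_j\sem{A_j}_\gamma$ with $G_j=\sem{t_j}_{\gamma[\vec f\mapsto\vec G]}$ for all $j$.
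\end{enumerate}
\end{thm}
\begin{proof}
Choose $\kappa$ above the sorts in the given derivations; the sets in the statement do not depend on this choice. Pair each entry of $\gamma$ with its least realizer. Applying (\ref{type}) to the successive types of $\Gamma$, we see that this gives an environment $\xi\models\Gamma$. Now (1) follows from Lemma \ref{main} and (\ref{type}). In (2), the element $\den M_\rho=\den N_\rho$ realizes both sides in the same set. Statement (3) follows from (\ref{type}) and Lemma \ref{conv}(3), and (4) was shown in the last case of Lemma \ref{main}.
\end{proof}

\begin{thm}[Consistency]
There is no closed term of type $\Pi P:\Prop.P$. This remains true if we assume excluded middle, proof irrelevance, propositional and functional extensionality, and operators that choose an element of each inhabited type in a universe.
\end{thm}
\begin{proof}
The inductive equality in $\Prop$ denotes equality of sets. Propositions denote $0$ or $1$, and an element of $\PI(X,Y)$ is determined by its applications. With the axiom of choice, it follows that each of the listed axioms denotes a nonempty set. Any context of such axioms thus has some $\gamma\in\sem\Gamma$, whereas $\sem{\Pi P:\Prop.P}=\varnothing$.
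\end{proof}

\begin{rem}\label{nested}
Positivity of a data block was used only to solve (\ref{eq}) inside the universes and to prove $(*)$. Suppose instead that the fields are arbitrary types, checked with the help of rule $(ind)$ for the block, and that (\ref{eq}) has a solution with $\sem I(\vec a)\in\sem{s_I}$. Then Lemma \ref{main} holds first for derivations that use no other rule of the block. This gives $(*)$, and hence the lemma in general.

An example is the nested type of trees with one field of type $\mathtt{list}(\mathtt{tree})$, where both arguments of $\mathtt{cons}$ are fields. The operation $\sem{\mathtt{list}}$ is monotone and preserves unions of $\omega$-chains, so $\omega$ iterations give a solution. Rule $(\mathit{fix}^\to)$ provides the inner recursion over the list of subtrees.
\end{rem}

\section{Conclusion}\label{conclusion}
A set-theoretic, proof-irrelevant model with cumulative universes needs neither judgmental equality nor the restriction to predicative induction. Fixpoints can be interpreted in it without normalization, as the unique solutions of their equations, even when the guard holds only after conversion.

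The calculus treated here is still not the whole kernel of Rocq. We have not considered coinductive types, cumulative inductive types, records with $\eta$, or definitional proof irrelevance, and nested types are covered only as far as Remark \ref{nested} goes. We do not claim that our guard contains the implemented one. Nor does it reproduce the constrained typing of \cite[Appendix B]{LW} literally, since that system also places constraints inside types. Finally, the proof depends on Lemma \ref{decompose}, which fails for the trace encoding. We leave open whether the trace-encoded interpretation is sound for the same calculus.

\end{document}
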